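\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SU}{{\mathrm{SU}_2}}
\newcommand{\SLR}{{\mathrm{SL}_2\R}}
\newcommand{\SLC}{{\mathrm{SL}_2\C}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[The unified Casson-Lin invariant]{A short proof that the unified
  Casson-Lin invariant is independent of the trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dunfield and Rasmussen proved that, for a small knot in $S^3$, the
Casson-Lin counts of $\SU$ and $\SLR$ representations with meridional
trace $c$ add up to an integer that does not depend on $c$. Their
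argument resolves the singularities of a real character variety. We
give a short proof that needs no such resolution. Once a meridian is
diagonalized, each count takes place in a hypersurface modulo a circle
action, and its change with $c$ is determined by the tangent cone at the
abelian representation. The two groups have the same cone with opposite
coorientations, so the two changes cancel. We also reprove that the
counts are knot invariants.
\end{abstract}

\maketitle

\section{Introduction}

Lin \cite{Lin} adapted Casson's invariant to a knot $K \subset S^3$ by
counting, with signs, the irreducible $\SU$ representations of the knot
group in which a meridian $\mu$ has trace zero. Herald \cite{Her} and
Heusener-Kroll \cite{HK} allowed $\mu$ to have any trace $c \in [-2,2]$
outside the finite set
\[
  D_K = \{\, z + z^{-1} \mid \Delta_K(z^2) = 0 \,\},
\]
where $\Delta_K$ is the Alexander polynomial. They identified the
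resulting count $h^c_\SU(K)$, up to sign, with half the Levine-Tristram
signature.

Dunfield and Rasmussen \cite{DR} defined a companion count
$h^c_\SLR(K)$. It requires a compactness hypothesis. Following them, call
$K$ \emph{real representation small} when the real-valued $\SLC$
characters $\chi$ of its group with $\chi(\mu) \in [-2,2]$ form a compact
set. This holds for every \emph{small} knot, meaning one whose exterior
$M_K$ has no closed essential surface. We give new proofs of
Theorems~1.1 and~1.2 of \cite{DR}, in the generality in which they are
established there.

\begin{theorem}\label{thm:inv}
Let $K$ be real representation small and $c \in [-2,2] \setminus D_K$.
The integers $h^c_\SU(K)$ and $h^c_\SLR(K)$ do not depend on the plat
presentation used to define them. When either is nonzero, $\pi_1(M_K)$
has an irreducible representation into the corresponding group with
meridional trace $c$.
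\end{theorem}

Our main concern is the second theorem.

\begin{theorem}\label{thm:main}
Let $K$ be real representation small, for instance small. Then
\[
  h(K) = h^c_\SU(K) + h^c_\SLR(K)
\]
is the same integer for every $c \in [-2,2] \setminus D_K$.
\end{theorem}

\subsection{Sketch of the proof}

Up to conjugacy, the two groups consist of the matrices
$\left(\begin{smallmatrix} p & w \\ -t\bar w & \bar p
\end{smallmatrix}\right)$ of determinant one, where $t = 1$ for $\SU$
and $t = -1$ for $\SLR$. A plat presentation of $K$ expresses each count
as an intersection number in the character variety of a punctured
sphere. If we fix the last meridian to be diagonal, that variety becomes
the quotient of a hypersurface $\{\Phi = 0\}$ by a circle.

As $c$ varies, intersection points can be lost or gained only at the
abelian representation, where all the entries $w$ vanish. In polar
coordinates about that point, the net change is an intersection number
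in the tangent cone of the hypersurface. The two submanifolds being
intersected do not depend on $t$ to first order, whereas
\[
  \Phi = t\,H(w) + O(|w|^4)
\]
for a quadratic form $H$ that is independent of $t$. Changing $t$
therefore does nothing to this last intersection problem except reverse
the orientation of the cone. This is the reason for
Theorem~\ref{thm:main}.

\subsection{Earlier work}

The proof in \cite[\S\S 5--13]{DR} builds on the transition between
spherical, Euclidean, and hyperbolic geometry used by Frohman and
Klassen \cite{FK}. It joins the $\SU$ and $\SLR$ character varieties into
one smooth manifold, puts these manifolds in a family over $c$, orients
them, and lifts the braid group action to them. We construct none of
these spaces, and we use no theorem or lemma from \cite{DR}.

We do owe several things to that paper: the definitions, the matrix
model above, and the compactness argument for small knots. Counterparts
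of the form $H$, and of the effect of the sign of $t$ on orientations,
appear in \cite[\S 9 and \S 11]{DR}. Near the abelian representation,
one may picture their resolution as our two blow-ups glued together.
What is different here is the observation that the gluing is
unnecessary, the use of a single slice for the entire argument, and the
identity in Lemma~\ref{lem:local}(3), which supplies all the smoothness
we need at the reducible locus.

Tracking a Casson-type count through its behavior at the reducibles is
familiar from \cite{Her, HK}. Our proof of Theorem~\ref{thm:inv} follows
the scheme of Heusener \cite{Heu} and \cite[\S 13]{DR}. Recently, Liu
\cite{Liu} compared local versions of the two counts modulo~2 for
arbitrary knots by another method; see Remark~\ref{rem:local}.

\subsection{Plan of the paper}

Sections~\ref{sec:smooth} and~\ref{sec:char} fix conventions and state
the classical facts we use. Section~\ref{sec:def} defines the counts for
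a given plat. Section~\ref{sec:wall}, the heart of the paper, shows that
their sum is constant. Section~\ref{sec:inv} removes the dependence on
the plat.

\section{Background on orientations and intersections}\label{sec:smooth}

\subsection{Orientations}

Our conventions agree with those of \cite{DR}. The fibers $F$ of a
submersion $E \to B$ are oriented by $TE = TB \oplus TF$. The quotient
by a free and proper action of a Lie group $\Gamma$ is oriented by
$TE = T(E/\Gamma) \oplus \mathrm{Lie}(\Gamma)$. Boundaries are oriented
with the outward normal first. We reorder even-dimensional summands
without comment.

\subsection{Intersection numbers}

Submanifolds are embedded but need not be closed subsets. Two oriented
submanifolds $N_1, N_2 \subset X$ of complementary dimensions with
compact intersection have an intersection number
$\langle N_1, N_2 \rangle_X$. It can be computed in any open
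neighborhood of $N_1 \cap N_2$, for instance one in which both are
closed. We need only the standard cobordism property.

\begin{lemma}\label{lem:stokes}
Let $W$ be an oriented manifold with boundary. Let $N_1, N_2$ be oriented
submanifolds transverse to $\partial W$, with
$\partial N_i = N_i \cap \partial W$ and
$\dim N_1 + \dim N_2 = \dim W + 1$. If $N_1 \cap N_2$ is compact, then
$\langle \partial N_1, \partial N_2 \rangle_{\partial W} = 0$.
\end{lemma}

\begin{proof}
After a compactly supported perturbation, the $N_i$ meet transversely,
as do their boundaries. Then $N_1 \cap N_2$ is a compact oriented
1-manifold, and its endpoints cancel in pairs.
\end{proof}

Suppose $W$ and the $N_i$ submerse to an interval $[a,b]$ and are oriented
with the interval first. Then the boundary fibers over $b$ and $a$
contribute their own intersection numbers with the signs $+$ and $-$
respectively.

\section{Background on characters}\label{sec:char}

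\subsection{The two real forms}

For $t = \pm 1$, set
\[
  G_t = \left\{ \begin{pmatrix} p & w \\ -t\bar w & \bar p \end{pmatrix}
  \;\middle|\; |p|^2 + t|w|^2 = 1 \right\}.
\]
Thus $G_1 = \SU$, and $G_{-1} = \mathrm{SU}_{1,1}$ is conjugate to $\SLR$
in $\SLC$. We usually omit $t$, writing $G$ for the group and $\g$ for
its Lie algebra. Orient $G$ so that the coordinates
$(\arg p, \re w, \im w)$ are positive at $I$. By left translation, they
are positive at every diagonal matrix.

Let $\Gamma$ be the normalizer of $G$ in $\SLC$, modulo $\pm I$. Its Lie
algebra is $\g$. It is connected when $t = 1$. When $t = -1$ it has a
second component, which contains entrywise complex conjugation. In both
cases $\Gamma$ preserves the orientation of $G$.

For $c \in [-2,2]$, let $C = C^c$ be the surface of elements of
$G \setminus \{\pm I\}$ with trace $c$, oriented as a fiber of $-\tr$. It
is empty when $t = 1$ and $c = \pm 2$. The action of $\Gamma$ preserves
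the orientation of $C$. Inversion reverses it, since inversion reverses
the orientation of $G$ and preserves the trace.

Now let $c = 2\cos\alpha$ with $0 < \alpha < \pi$, and put
$A = \mathrm{diag}(e^{i\alpha}, e^{-i\alpha})$. Then $C$ is the quadric
$(\im p)^2 + t|w|^2 = \sin^2\alpha$, and $\Gamma$ acts transitively on it.
The stabilizer of $A$ is the circle $S^1$ of diagonal elements, which
acts by rotating $w$. For both values of $t$,
\begin{equation}\label{eq:orient}
  \text{$w$ is a positive coordinate on $C$ at $A$, and a negative one
  at $A^{-1}$.}
\end{equation}

\subsection{Classical facts}

A representation is \emph{irreducible} when its image preserves no line
in $\C^2$. We use the following.

\begin{itemize}
\item[(F1)] For a free group of finite rank, $\Gamma$ acts freely and
  properly on the irreducible representations into $G$. Taking characters
  is a homeomorphism from the disjoint union of the two quotients, for
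  $t = \pm 1$, to the space of real-valued irreducible characters. See
  \cite[\S 1.5]{CS} and \cite[Proposition III.1.1]{MS}; the bijection is
  a homeomorphism by invariance of domain.

\item[(F2)] If $\rho \colon \pi_1(M_K) \to \SLC$ is upper triangular with
  nonabelian image, then $\tr\rho(\mu) \in D_K$ \cite{Bur, dR}.

\item[(F3)] If a reducible character $\chi$ of $\pi_1(M_K)$ is a limit of
  irreducible ones, then $\chi(\mu) \in D_K$
  \cite[Proposition 6.2]{CCGLS}.
\end{itemize}
Note that $\pm 2 \notin D_K$, because $\Delta_K(1) \neq 0$.

We also recall why a small knot is real representation small. Every
component of its $\SLC$ character variety has dimension at most one
\cite[\S 2.4]{CCGLS}. If $\chi(\mu)$ were finite at an ideal point, then
$M_K$ would contain an essential surface that is closed or has meridional
boundary \cite[Chapter 1]{CGLS}. In the second case it would also contain
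a closed one, by \cite[Theorem 2.0.3]{CGLS}. So $\chi \mapsto \chi(\mu)$
is a proper map on the complex character variety, and hence on its real
points.

\section{Definition of the invariants}\label{sec:def}

In this section we recall the definition of the two counts and show that
they can change only at points of $D_K$.

\subsection{The punctured sphere}

View a tuple $(g_1, \dots, g_{2m}) \in C^{2m}$ as a representation of the
free group on $s_1, \dots, s_{2m}$. Let $\Pi \colon C^{2m} \to G$ be the
product $g_1 \cdots g_{2m}$.

\begin{lemma}\label{lem:subm}
The map $\Pi$ is a submersion at every irreducible tuple.
\end{lemma}

\begin{proof}
Put $q_j = g_1 \cdots g_j$ and $q_0 = I$. Varying $g_j$ by conjugation
shows that the image of $d\Pi$, right translated to $\g$, contains
$(\Ad q_{j-1} - \Ad q_j)\g$. Suppose $\xi \in \g$ is orthogonal to these
subspaces under the Killing form. Then
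$\Ad(q_j^{-1})\xi = \Ad(q_{j-1}^{-1})\xi$ for all $j$. So $\xi$ commutes
with every $g_j$, and $\xi = 0$ by Schur's lemma.
\end{proof}

Let $R^c$ be the irreducible part of $\Pi^{-1}(I)$, oriented as a fiber
of $\Pi$. The quotient $X^c = R^c/\Gamma$ is an oriented manifold of
dimension $4m-6$.

\subsection{Braids and plat closures}

The braid group $B_{2m}$ acts on $C^{2m}$ by
\[
  \sigma_j^*(\dots, g_j, g_{j+1}, \dots)
  = (\dots, g_{j+1},\, g_{j+1}^{-1} g_j g_{j+1}, \dots),
  \qquad (\beta\gamma)^* = \gamma^* \beta^*.
\]
Each $\sigma_j^*$ interchanges two surface factors and then conjugates
one by the other, so it preserves orientation. It also preserves $\Pi$
and commutes with $\Gamma$. Hence braids act on $X^c$ preserving
orientation.

Let $K$ be the plat closure of $\beta \in B_{2m}$, and set
\[
  N_1^c = \{ (k_1, k_1^{-1}, \dots, k_m, k_m^{-1}) \} \cong C^m,
  \qquad N_2^c = \beta^* N_1^c.
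\]
Both are oriented by these parameterizations. By van Kampen's theorem,
$\pi_1(M_K)$ is generated by the meridians $s_j$, subject to the
relations that define $N_1^c$ and $N_2^c$. Thus $N_1^c \cap N_2^c$
consists of the representations $\pi_1(M_K) \to G$ that take $\mu$ into
$C^c$. Let $L_i^c \subset X^c$ be the quotient by $\Gamma$ of the
irreducible part of $N_i^c$. It has dimension $2m - 3$. Define
\begin{equation}\label{eq:def}
  h^c_t(\beta) = (-1)^{|\beta|} \langle L_1^c, L_2^c \rangle_{X^c},
\end{equation}
where $|\beta|$ is the number of crossings. These are the numbers
$h^c_\SU$ (for $t = 1$) and $h^c_\SLR$ (for $t = -1$) of
\cite[\S\S 11--12]{DR}. There both $L_i^c$ carry the opposite orientation
when $t = -1$, which does not affect \eqref{eq:def}.

\begin{lemma}\label{lem:chamber}
If $K$ is real representation small, then $h^c_t(\beta)$ is defined and
locally constant on $[-2,2] \setminus D_K$.
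\end{lemma}

\begin{proof}
Let $J \subset [-2,2] \setminus D_K$ be a closed interval. The real
characters of $\pi_1(M_K)$ with $\chi(\mu) \in J$ form a compact set, and
by (F3) the irreducible ones form a closed subset of it. No irreducible
representation sends $\mu$ to $\pm I$. So by (F1), this subset is the
disjoint union over $t = \pm 1$ of the spaces
$\bigcup_{c \in J} L_1^c \cap L_2^c$, and each of these is compact. By
Lemma~\ref{lem:subm}, the unions over $c \in J$ of the $X^c$ and of the
$L_i^c$ are manifolds that submerse to $J$. Now apply
Lemma~\ref{lem:stokes}.
\end{proof}

\section{Varying the trace}\label{sec:wall}

This section proves that the two counts change by opposite amounts.

\begin{theorem}\label{thm:wall}
Suppose the plat closure $K$ of $\beta$ is real representation small, and
let $a < b$ lie in $(-2,2) \setminus D_K$. There is an integer $\nu$ such
that
\[
  h^b_t(\beta) - h^a_t(\beta) = t\,\nu
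  \qquad \text{for both } t = 1 \text{ and } t = -1.
\]
\end{theorem}

Throughout, $c = 2\cos\alpha$ ranges over $J = [a,b]$. We assume
$m \geq 2$, as otherwise $X^c$ is empty.

\subsection{A slice}

Let $Y^c = C^{2m-2}$. For $y = (g_1, \dots, g_{2m-2})$ in $Y^c$, write
$p_j, w_j$ for the top row of $g_j$, and put
\[
  P = g_1 \cdots g_{2m-2}, \qquad
  \Phi = \tr(AP) - c, \qquad
  r = \Big( \sum_{j=1}^{2m-2} |w_j|^2 \Big)^{1/2}.
\]
Complete $y$ to a tuple with product $I$ by setting
$g_{2m-1} = P^{-1}A^{-1}$ and $g_{2m} = A$. Then $g_{2m-1} \in C$ exactly
when $\Phi(y) = 0$. This identifies $\Phi^{-1}(0)$ with the set of tuples
in $\Pi^{-1}(I)$ whose last entry is $A$. The eigenlines of $A$ are the
coordinate axes, and triangular elements of $G$ are diagonal. So such a
tuple is irreducible exactly when $r > 0$.

The last entry is a $\Gamma$-equivariant map $N_i^c \to C$. As $\Gamma$ is
transitive on $C$, this map is a submersion. We regard its oriented fiber
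$\Lambda_i^c$ over $A$ as a closed submanifold of $Y^c$ contained in
$\Phi^{-1}(0)$.

\begin{lemma}\label{lem:slice}
On the set where $r > 0$, zero is a regular value of $\Phi$, and as
oriented manifolds
\[
  X^c = \big( \Phi^{-1}(0) \cap \{r > 0\} \big)/S^1, \qquad
  L_i^c = \big( \Lambda_i^c \cap \{r > 0\} \big)/S^1.
\]
\end{lemma}

\begin{proof}
Let $N$ be either $R^c$ or the irreducible part of $N_i^c$. Let $N_0$ be
the fiber over $A$ of the submersion $g_{2m} \colon N \to C$. Then
$N/\Gamma = N_0/S^1$. Write $\g = \mathrm{Lie}(S^1) \oplus \C$, where $\C$
consists of the off-diagonal matrices. The infinitesimal action of $\C$
on $A$ is $w \mapsto (e^{-i\alpha} - e^{i\alpha})w$. By
\eqref{eq:orient}, this is an orientation preserving isomorphism onto
$T_A C$. So $N/\Gamma = N_0/S^1$ as oriented manifolds.

It remains to compare $R^c_0$ with $\Phi^{-1}(0)$. Inside
$Y^c \times G$, the manifold $R_0^c$ is cut out transversely, first by the
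function $-\tr g$ and then by the map $F(y,g) = PgA$. Hence
\[
  T(Y^c \times G) = \R \oplus \g \oplus T R_0^c.
\]
We may instead cut first by $F$. The fiber $F^{-1}(I)$ is the graph of
$g = P^{-1}A^{-1}$, with the orientation of $Y^c$, and on it
$\tr g = \Phi + c$. So $\Phi$ is a submersion along $R_0^c$, and
\[
  T(Y^c \times G) = \g \oplus \R \oplus T\Phi^{-1}(0),
\]
where $\R$ now corresponds to $+\tr g$. The sign from interchanging two
odd-dimensional summands cancels the sign from negating the function.
\end{proof}

Let $Y$ and $\Lambda_i$ be the unions of the $Y^c$ and $\Lambda_i^c$ over
$c \in J$, oriented with $J$ first.

\subsection{The abelian representation}

Define $\epsilon_j = \pm 1$ by $[s_j] = \epsilon_j [s_{2m}]$ in
$H_1(M_K)$. A diagonal representation factors through $H_1(M_K)$. So the
only point of $\Lambda_1^c \cap \Lambda_2^c$ with $r = 0$ is
\[
  y^c = (A^{\epsilon_1}, \dots, A^{\epsilon_{2m-2}}).
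\]
Near these points, $c$ and $w = (w_1, \dots, w_{2m-2})$ are coordinates on
$Y$, with
\begin{equation}\label{eq:p}
  p_j = \cos\alpha + i\epsilon_j \sqrt{\sin^2\alpha - t|w_j|^2}.
\end{equation}
By \eqref{eq:orient}, the orientation of $Y$ in these coordinates does not
depend on $t$.

Let $E_i^c \subset \C^{2m-2}$ be the oriented tangent space of
$\Lambda_i^c$ at $y^c$. Let $V$ be the vector field on $Y$ that generates
the rotation $w_{2k} \mapsto e^{i\theta} w_{2k}$ of the even-numbered
entries, with the odd-numbered entries held fixed.

\begin{lemma}\label{lem:local}
The following hold.
\begin{enumerate}
\item The oriented spaces $E_i^c$ do not depend on $t$. If $c \notin D_K$,
  then $E_1^c \cap E_2^c = 0$.
\item Near $y^c$ we have $\Phi = t H_c(w) + O(|w|^4)$, where $H_c$ is a
  real quadratic form that does not depend on $t$.
\item Along $\Lambda_1$ we have $V\Phi = t\, r^2 \sin\alpha$.
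\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider the upper right entry of a word in the $g_j^{\pm 1}$ near a
diagonal tuple. The diagonal entries of the $g_j$ are constant to first
order, and the lower left entries contribute only terms of order at least
three. So the linearization of this entry is found by evaluating the word
on the triangular matrices obtained from the diagonal tuple by inserting
the $w_j$ in the upper right corners. The sign $t$ plays no part in that
calculation. Hence the linearizations of the parameterization of $N_1^c$,
of $\beta^*$, and of the coordinate projections are the same for both
groups. Together with \eqref{eq:orient}, this gives the first claim.

By the same calculation, a vector in $E_1^c \cap E_2^c$ gives matrices
\[
  \begin{pmatrix} e^{i\epsilon_j\alpha} & w_j \\
  0 & e^{-i\epsilon_j\alpha} \end{pmatrix},
  \qquad 1 \leq j \leq 2m, \quad w_{2m} = 0,
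\]
that satisfy the relations of $\pi_1(M_K)$. If some $w_j \neq 0$, then the
$j$th matrix does not commute with the last one, and $c \in D_K$ by (F2).

(2) Expand $\tr(AP)$ in the matrix entries. Every monomial has as many
upper right factors $w_j$ as lower left factors $-t\bar w_k$. By
\eqref{eq:p}, it follows that $\Phi$ is a smooth function of $c$ and the
products $t\, w_j \bar w_k$, given by one formula for both groups. As
$\Phi(y^c) = 0$, the claim is Taylor's theorem in these products.

(3) On $\Lambda_1$ we have $g_{2k} = g_{2k-1}^{-1}$, and so
$r^2 = 2\sum_{k<m} |w_{2k}|^2$. Rotating $w_{2k}$ by $\theta$ turns the
upper left entry of $g_{2k-1}g_{2k}$ into
$|p_{2k}|^2 + t e^{-i\theta}|w_{2k}|^2$. All these products equal $I$ at
$\theta = 0$, so the product rule gives $VP_{11} = -it\,r^2/2$. Since
$\tr(AP) = 2\re(e^{i\alpha}P_{11})$, we get $V\Phi = t\,r^2\sin\alpha$.
\end{proof}

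\subsection{Blowing up}

Let $\Sigma$ be the unit sphere in $\C^{2m-2}$, and use polar coordinates
$w = ru$ with $u \in \Sigma$ near the points $y^c$. Form $\widehat Y$ from
the open set $\{r > 0\} \subset Y$ by attaching the face $J \times \Sigma$
at $r = 0$ in this chart. The circle acts freely on $\widehat Y$. The
field $V$ extends smoothly to $\widehat Y$, commutes with the circle
action, and preserves both $c$ and $r$. By Lemma~\ref{lem:local}(2), the
$S^1$-invariant function $\Psi = \Phi/r^2$ also extends smoothly, with
\begin{equation}\label{eq:face}
  \Psi = t\, H_c(u) \quad \text{on the face } r = 0.
\end{equation}

Let $\widehat\Lambda_i$ be the closure of $\Lambda_i \cap \{r > 0\}$ in
$\widehat Y$. If $f(c,w) = 0$ are regular local equations for $\Lambda_i$
near $y^c$, then $f(c,ru)/r = 0$ are regular local equations for
$\widehat\Lambda_i$. Thus $\widehat\Lambda_i$ is a submanifold transverse
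to the faces of $\widehat Y$, and it meets the face $r = 0$ in the unit
spheres of the $E_i^c$. The function $\Psi$ vanishes on both
$\widehat\Lambda_i$. By Lemma~\ref{lem:local}(3) and continuity,
\begin{equation}\label{eq:regular}
  V\Psi = t\sin\alpha \neq 0 \quad \text{on } \widehat\Lambda_1.
\end{equation}

\begin{lemma}\label{lem:compact}
The set $\widehat\Lambda_1 \cap \widehat\Lambda_2$ is compact and misses
the corners $\{a,b\} \times \Sigma$ of $\widehat Y$.
\end{lemma}

\begin{proof}
The points of $\Lambda_1 \cap \Lambda_2$ are representations of
$\pi_1(M_K)$ with real characters and meridional trace in $J$. Since $K$
is real representation small, the functions
\[
  \tr(A g_j) = c\cos\alpha - 2\sin\alpha \, \im p_j
\]
are bounded on this set. Hence so are the $p_j$ and the $w_j$, and the
closed set $\Lambda_1 \cap \Lambda_2$ is compact. Its only points with
$r = 0$ are the $y^c$, so its preimage in $\widehat Y$ is compact too.
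That preimage contains $\widehat\Lambda_1 \cap \widehat\Lambda_2$ as a
closed subset. The claim about the corners follows from
Lemma~\ref{lem:local}(1), as $a, b \notin D_K$.
\end{proof}

\subsection{Comparing the two groups}

\begin{proof}[Proof of Theorem~\ref{thm:wall}]
Delete the corners from $\widehat Y$, and set
\[
  W_t = \{\, \Psi = 0,\ V\Psi \neq 0 \,\} \big/ S^1.
\]
As $V$ is tangent to the faces, $W_t$ is a manifold with boundary. Orient
each level set of $c$ in $W_t$ as the quotient of a fiber of $\Psi$, and
orient $W_t$ with $J$ first. The $\widehat\Lambda_i$ determine oriented
submanifolds of $W_t$. By \eqref{eq:regular}, the condition $V\Psi \neq 0$
discards none of their intersection, which is therefore compact by
Lemma~\ref{lem:compact}. So Lemma~\ref{lem:stokes} applies.

By Lemma~\ref{lem:slice}, the faces $c = a$ and $c = b$ of $W_t$ are open
subsets of $X^a$ and $X^b$ that contain $L_1^a$ and $L_1^b$. They carry
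the orientations of Section~\ref{sec:def}, because $\Psi$ is a positive
multiple of $\Phi$. Together they contribute
$(-1)^{|\beta|}\big(h_t^b(\beta) - h_t^a(\beta)\big)$.

By \eqref{eq:face}, the remaining face of $W_t$ is
\[
  \{\, (c,u) \in (a,b) \times \Sigma \mid
  H_c(u) = 0,\ VH_c(u) \neq 0 \,\} \big/ S^1,
\]
and the two submanifolds meet it in the loci $u \in E_i^c$. By
Lemma~\ref{lem:local}, this manifold and these two oriented submanifolds
are the same for $t = 1$ and $t = -1$. The orientation of the face comes
from that of $Y$, which is the same for both groups, and from the
defining function $tH_c(u)$. It is therefore reversed when $t$ changes
sign. So this face contributes $t\nu_0$ for an integer $\nu_0$ independent
of $t$, and
\[
  (-1)^{|\beta|}\big(h_t^b(\beta) - h_t^a(\beta)\big) + t\nu_0 = 0.
  \qedhere
\]
\end{proof}

\begin{remark}\label{rem:local}
The argument also says something about an arbitrary knot, since
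compactness is automatic when $t = 1$. Suppose the reducible character at
$c_0 \in D_K \cap (-2,2)$ is not a limit of irreducible $\SLR$ characters.
Choose a short interval $J$ around $c_0$ and a small $\delta > 0$ so that,
for $t = -1$, our chart contains no point of $\Lambda_1 \cap \Lambda_2$
with $0 < r < \delta$. Applying Lemma~\ref{lem:stokes} to the part of
$W_{-1}$ in the chart with $r < \delta$ gives $\nu_0 = 0$. Hence $h^c_\SU$
does not jump at $c_0$. By the signature formula \cite{Her, HK, Heu}, it
follows that wherever the two one-sided limits of the Levine-Tristram
signature differ, the reducible character is a limit of irreducible
$\SLR$ characters. Liu \cite{Liu} obtained such deformations at the zeros
of $\Delta_K$ of odd order.
\end{remark}

\section{Proof of invariance}\label{sec:inv}

It remains to show that \eqref{eq:def} depends only on the knot. We fix
$t$ and $c \in [-2,2] \setminus D_K$ and drop them from the notation.

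\begin{theorem}[Birman \cite{Bir}, Hilden \cite{Hil}]\label{thm:moves}
Two braids whose plat closures are isotopic knots are connected by finitely
many of the following moves and their inverses.
\begin{itemize}
\item[(I)] Multiply $\beta \in B_{2m}$ on either side by $\sigma_1$, by
  $\sigma_2\sigma_1^2\sigma_2$, or by
  $\sigma_{2j}\sigma_{2j-1}\sigma_{2j+1}\sigma_{2j}$ with $1 \leq j < m$.
\item[(II)] Pass from $\beta \in B_{2m}$ to
  $\beta' = \beta\sigma_{2m} \in B_{2m+2}$.
\end{itemize}
\end{theorem}

\subsection{Type I moves}

Each braid $\gamma$ listed in (I) preserves $N_1$. In the coordinates
$(k_1, \dots, k_m)$, the first inverts $k_1$, the second replaces $k_1$ by
$k_2^{-1}k_1k_2$, and the third interchanges $k_j$ and $k_{j+1}$. Only the
first reverses orientation, so $\gamma^* L_1 = (-1)^{|\gamma|} L_1$. Since
$\gamma^*$ preserves the orientation of $X$, both
$\langle L_1, \beta^*\gamma^* L_1 \rangle$ and
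$\langle L_1, \gamma^*\beta^* L_1 \rangle$ equal
$(-1)^{|\gamma|}\langle L_1, \beta^* L_1 \rangle$. So \eqref{eq:def} is
unchanged.

\subsection{The type II move}

Primes will denote the objects attached to $\beta'$. For subsets
$Z_1, Z_2 \subset C^{2m}$, put
\begin{align*}
  Z_1' &= \{\, (g_1, \dots, g_{2m-1},\ g_{2m},\ k,\ k^{-1})
          \mid g \in Z_1,\ k \in C \,\}, \\
  Z_2' &= \{\, (g_1, \dots, g_{2m-1},\ k,\ k^{-1}g_{2m}k,\ k^{-1})
          \mid g \in Z_2,\ k \in C \,\}.
\end{align*}
Taking $Z_i = N_i$ gives $N_i'$, with its orientation as $N_i \times C$. A
point of $Z_2'$ can lie in $Z_1'$ only if $k = g_{2m}$. So in all cases
\begin{equation}\label{eq:stab}
  Z_1' \cap Z_2' = \iota(Z_1 \cap Z_2), \quad \text{where }
  \iota(g) = (g_1, \dots, g_{2m},\ g_{2m},\ g_{2m}^{-1}).
\end{equation}
The embedding $\iota$ is equivariant, satisfies $\Pi\circ\iota = \Pi$, and
takes reducible tuples to reducible ones and irreducible tuples to
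irreducible ones. Hence both intersection numbers can be computed by
taking $Z_i$ to be the irreducible part of $N_i$.

Choose a compactly supported isotopy of $X$ that makes $L_2$ transverse to
$L_1$, and lift it to an equivariant isotopy of $R$. This moves $Z_2$, and
with it $Z_2'$. By \eqref{eq:stab}, the intersection swept out in $X'$ is
compact, so by Lemma~\ref{lem:stokes} neither intersection number changes.
We may thus assume $Z_1$ and $Z_2$ are transverse in $R$, and compare
signs at a point $g \in Z_1 \cap Z_2$ and at $\iota(g)$.

Let $U = T_{g_{2m}}C$. Identify $T_{g_{2m}^{-1}}C$ with $U$ by inversion,
which reverses orientation. If $v_j$ are the components of a tangent
vector to $C^{2m+2}$ at $\iota(g)$, then
\[
  (v_{2m+1} - v_{2m},\ v_{2m+2} - v_{2m}) \in U \oplus U
\]
identifies the normal space of $\iota(C^{2m})$ with $U \oplus U$,
reversing orientation. Since $\iota$ is equivariant and preserves $\Pi$,
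the same holds for the normal space of $X$ in $X'$.

The oriented tangent space of $Z_i'$ is $\iota_* TZ_i \oplus U$, where the
second summand comes from varying $k$ alone. A vector $v$ in that summand
has normal component $(v,v)$ when $i = 1$. When $i = 2$ it has normal
component $(-Qv, 0)$, where $Q \colon U \to U$ is the derivative of
conjugation by $g_{2m}^{-1}$. Now
\[
  \det \begin{pmatrix} 1 & -Q \\ 1 & 0 \end{pmatrix} = \det Q > 0,
\]
and all the added summands have even dimension. So the intersection at
$\iota(g)$ is transverse, with sign opposite to that at $g$. As
$|\beta'| = |\beta| + 1$, the number \eqref{eq:def} is unchanged.

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
The counts are defined by Lemma~\ref{lem:chamber}, and we have just shown
that the moves of Theorem~\ref{thm:moves} preserve them. If a count is
nonzero, then $L_1^c \cap L_2^c$ is nonempty, and any of its points gives
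the required representation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Adding the two equations of Theorem~\ref{thm:wall} shows that
$h^c_\SU(K) + h^c_\SLR(K)$ is constant on $(-2,2) \setminus D_K$. Since
$\pm 2 \notin D_K$, Lemma~\ref{lem:chamber} shows that it takes the same
value at $c = \pm 2$. By Theorem~\ref{thm:inv}, this value depends only
on $K$.
\end{proof}

\end{document}
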